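# The sharp Li–Yau inequality for the normalized $p$-Laplacian on complete manifolds, and its equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp Li–Yau and Harnack inequalities for every positive viscosity solution of the normalized parabolic $p$-Laplace equation, $1<p<\infty$, on every complete manifold with $\operatorname{Ric}\ge0$. No growth condition or further geometric hypothesis is needed. Equality at a single point, critical or not, forces the manifold to be Euclidean and the solution to be the self-similar Gaussian. We also treat $\operatorname{Ric}\ge-\kappa$ and prove an almost sharp Harnack inequality for local solutions.

## 1. Introduction

Throughout, $(M,g)$ is a complete connected Riemannian manifold without boundary, of dimension $n\ge2$, and $1<p<\infty$. We study

$$u_t=\Delta u+(p-2)|\nabla u|^{-2}\nabla^2u(\nabla u,\nabla u).\tag{1}$$

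A *solution* is a continuous viscosity solution, with the operator replaced by its semicontinuous envelopes at zero gradient. Put

$$N=\frac{n+p-2}{p-1},\qquad \mathcal G(x,t)=t^{-N/2}\exp\Big(-\frac{|x|^2}{4(p-1)t}\Big).$$

The function $\mathcal G$ solves (1) on $\mathbb R^n$ [BG]. It shows that the following two inequalities for $v=\log u$ cannot be improved:

$$(p-1)|\nabla v|^2-v_t\le\frac N{2t},\tag{2}$$

$$u(x,s)\le u(y,t)\Big(\frac ts\Big)^{N/2}\exp\frac{d(x,y)^2}{4(p-1)(t-s)},\qquad 0<s<t.\tag{3}$$

First-order inequalities such as (2) are understood to hold for all $C^1$ functions touching $v$ from below.

### Previous results

For $p=2$, Li and Yau [LY] proved (2) and (3) on complete manifolds with $\operatorname{Ric}\ge0$.

For general $p$, Banerjee, Garofalo and Mahmoudian [BGM] proved them on **closed** manifolds with $\operatorname{Ric}\ge0$, for smooth positive initial data. They also gave a version for closed manifolds with $\operatorname{Ric}\ge-\kappa$. Their noncompact theorem concerns regularized flows and their limits. It assumes a Hessian comparison for the distance function and polynomial growth of the Li–Yau quantity. In [BGM, §7] they leave open:

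- arbitrary positive solutions on noncompact manifolds;
- removal of the Hessian comparison;
- the noncompact case with $\operatorname{Ric}\ge-\kappa$;
- the equality case.

Jeffres and Li [JL] extended (2) and (3) to continuous initial data and to closed weighted manifolds, using the multi-point method of Andrews, Hauer and Slegers (see [AHS]). Non-sharp local Harnack inequalities for nondivergence equations are known under sectional curvature bounds [KL]. In Euclidean space, Lee and Yun [LeY] proved that $u_t$ is locally bounded.

### New results

We settle the four questions above. Let $\kappa\ge0$ and $0<T<\infty$. Fix $j\in C^\infty([0,T])$ with $j(0)=0$ and $j'>0$ on $[0,T]$, and define

$$\alpha(t)=1+\frac{2\kappa}{j(t)^2}\int_0^tj^2,\qquad \varphi(t)=\frac N{2j(t)^2}\int_0^t(j'+\kappa j)^2,$$

$$\mathcal H(x,s;y,t)=\int_s^t\frac\varphi\alpha+\frac{d(x,y)^2}{4(p-1)\int_s^t\alpha^{-1}}.$$

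For $p=2$ these are the coefficients of Li–Xu [LX] and Qian [Q].

**Theorem 1.** *Let $\operatorname{Ric}\ge-\kappa g$, and let $u=e^v$ be any positive solution of (1) on $M\times(0,T)$. Then, for all $x,y\in M$ and $0<s<t<T$,*

$$v(x,s)-v(y,t)\le\mathcal H(x,s;y,t),\qquad (p-1)|\nabla v|^2-\alpha v_t\le\varphi .$$

*In particular, (2) and (3) hold when $\operatorname{Ric}\ge0$.*

The choice $j=t$ gives

$$(p-1)|\nabla v|^2-\Big(1+\frac{2\kappa t}3\Big)v_t\le\frac N{2t}\Big(1+\kappa t+\frac{\kappa^2t^2}3\Big).$$

This implies $(p-1)|\nabla v|^2-\tilde\alpha v_t\le\tilde\alpha^2N/(2t)$ for every $\tilde\alpha\ge1+2\kappa t/3$. So even on closed manifolds it improves the estimate of [BGM], which has $\tilde\alpha=1+c_p\kappa t$ with $c_p\ge1$.

Theorem 1 follows from a local result.

**Theorem 2.** *For every $\varepsilon>0$ there is $R=R(n,p,\kappa,T,j,\varepsilon)$ with the following property. Let $\operatorname{Ric}\ge-\kappa g$. Let the open set $\Omega\subset M$ contain the closed $R$-neighborhood of a minimizing geodesic from $x$ to $y$. Then every positive solution $u=e^v$ on $\Omega\times(0,T)$ satisfies*

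$$v(x,s)-v(y,t)\le(1+\varepsilon)\mathcal H(x,s;y,t)+\varepsilon,\qquad0<s<t<T.$$

**Theorem 3.** *Let $\operatorname{Ric}\ge0$, and let $u$ be a positive solution on $M\times(0,T)$. Suppose that equality holds in (2) at one point where $u_t$ exists, or in (3) for one pair of points. Then $M$ is isometric to $\mathbb R^n$, and $u(x,t)=c\,\mathcal G(x-o,t)$ on $M\times(0,T)$ for some $c>0$ and $o\in\mathbb R^n$.*

The spatial gradient exists everywhere, by Lemma 7.

### Method

As in [AHS, JL], we compare $v$ at two space-time points. A cutoff placed at one endpoint would tilt the gradient away from the connecting geodesic and bring in sectional curvature. We instead integrate the cutoff along the connecting path, like the potential in [LY], and minimize over paths. The gradients then remain tangent to the path, so only Ricci curvature appears.

The tangential Hessian of the cutoff is integrated by parts, as in conformal arguments such as [SY]. Very short paths may bend sharply, and we exclude them by a one-point argument. Splitting an extremal path in two gives the bounds that replace a growth assumption.

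## 2. Normalization and two lemmas

Put $b=1/(p-1)$ and $K=b\kappa$, so that $N=1+b(n-1)$. Write

$$Lf=b\Delta f+(1-b)\nabla^2f(\nu,\nu),\qquad\nu=\nabla f/|\nabla f|.$$

Set $I=j\sqrt\alpha$ and $h=b\varphi$. We use $(p-1)\int_0^t\alpha^{-1}$ as a new time variable. We call it $t$ again and denote its range by $[0,S]$. Then

$$v_t=\alpha\,(Lv+|\nabla v|^2),\qquad \mathcal H=\frac{d(x,y)^2}{4(t-s)}+\int_s^th.\tag{4}$$

With derivatives taken in the new time, the definitions of $\alpha$ and $\varphi$ give

$$\alpha=I^2/j^2\ge1,\qquad (I^2-j^2)'=2KI^2,\qquad (j^2h)'=\tfrac N2I'^2.\tag{5}$$

Both $I$ and $j$ are smooth on $[0,S]$, vanish at $0$, and have positive derivative. Also $h>0$ and $\int_0^th=\infty$.

In §§2–3, constants $c,C,c_0,C_1$ are positive and depend only on $n,p,\kappa,T,j$.

**Lemma 4.** *There is $c_0>0$ with the following property. Let $v$ solve (4) near $\mathcal Q=\overline B(y,r)\times[t-r^2,t]$, where $r^2\le S$, and let $A>0$. Then at some $(y',t')\in\mathcal Q$,*

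$$v(y',t')<v(y,t)+A(t-t')-c_0Ar^2.$$

*Proof.* Suppose not, with $c_0<1/2$. Then

$$f(y',t')=v(y',t')-\tfrac A2(t-t')+2c_0A\,d(y,y')^2$$

exceeds $f(y,t)$ on the bottom and side of $\mathcal Q$. For small $\varepsilon'>0$, the function $f+\varepsilon'/(t-t')$ therefore has an interior minimum $(y',t')$.

If $y'\ne y$, replace $d(y,\cdot)$ by Calabi's smooth upper support $\varrho=d(y,w)+d(w,\cdot)$, where $w$ is a midpoint of $y$ and $y'$. Laplacian comparison gives $L\varrho^2=2+2b\varrho\Delta\varrho\le C$ at $y'$. If $y'=y$, both envelopes of $L\,d(y,\cdot)^2$ equal $2N$.

In either case the supersolution inequality gives $-A/2\ge-Cc_0A$. This is false for small $c_0$. ∎

A *configuration* is a triple $(\gamma,s,t)$, where $\gamma:[0,1]\to M$ is an $H^1$ path and $s<t$. We write

$$x=\gamma(0),\quad y=\gamma(1),\quad\tau=t-s,\quad\ell=\Big(\int|\dot\gamma|^2\Big)^{1/2}.$$

Integrals without limits are over $\sigma\in[0,1]$, and dots denote covariant $\sigma$-derivatives. The length of $\gamma$ is at most $\ell$.

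**Lemma 5.** *Let $v$ solve (4), and let*

$$\mathcal C(\gamma,s,t)=\Psi(\ell,s,t)+\int\psi(\gamma(\sigma),s,t)\,d\sigma .$$

*Suppose $v(y,t)-v(x,s)+\mathcal C$ has an interior local minimum at a configuration near which $\Psi$ and $\psi$ are smooth. Assume that there*

$$\ell>0,\qquad P:=\Psi_\ell>0,\qquad\lambda:=P^{-1}\max_\gamma|\nabla\psi|\le\tfrac12.$$

*Put*

$$\Lambda=\max\{\Psi_{\ell\ell},P/\ell\},\qquad H=\min\Big\{\max_\gamma|\nabla^2\psi|,\ \max_\gamma\big(|\Delta\psi|+|\nabla\psi|/\ell\big)\Big\}.$$

*Then for every smooth, positive, nondecreasing $J$ on $[0,1]$,*

$$\begin{aligned}&J(1)^2\Big(\frac{\mathcal C_t}{\alpha(t)}+P^2\Big)+J(0)^2\Big(\frac{\mathcal C_s}{\alpha(s)}-P^2\Big)\\&\quad\le N\Lambda\int\dot J^2+KP\ell\int J^2+CJ(1)^2\big(\Lambda\lambda^2+\lambda P^2+\lambda KP\ell+H\big).\end{aligned}\tag{6}$$

*If $\nabla v(y,t)$ exists, then also $P\le2|\nabla v(y,t)|$.*

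*Proof.* Variations with fixed endpoints show that $\gamma$ is smooth and $(P/\ell)\ddot\gamma=\nabla\psi$. Thus $|\ddot\gamma|\le\lambda\ell$. Since $|\dot\gamma|=\ell$ somewhere,

$$\big||\dot\gamma|-\ell\big|\le\lambda\ell.\tag{7}$$

Let $e_1=\dot\gamma/|\dot\gamma|$. Complete it to an orthonormal frame with $\dot e_i=-\langle\dot e_1,e_i\rangle e_1$ for $i\ge2$. Then $|\dot e_i|\le2\lambda$ for all $i$. Put $b_1=1$ and $b_i=b$ for $i\ge2$, so that $\sum b_i=N$.

For small $\xi,\zeta\in\mathbb R^n$, set

$$\gamma_{\xi,\zeta}(\sigma)=\exp_{\gamma(\sigma)}\Big(J(\sigma)\sum_i\Big[\frac{(1-\sigma)\xi_i}{J(0)}+\frac{\sigma\zeta_i}{J(1)}\Big]e_i(\sigma)\Big).$$

Its endpoints have normal coordinates $\xi$ and $\zeta$. Apply the theorem on sums [CIL, Theorem 3.2] in the variables $(\xi,s)$ and $(\zeta,t)$, with the smooth test function $\mathcal C(\gamma_{\xi,\zeta},s,t)$. We obtain a limiting upper jet of $v$ at $(x,s)$ and a limiting lower jet at $(y,t)$:

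$$\big(\mathcal C_s,\,-\tfrac P\ell\dot\gamma(0),\,X\big),\qquad\big(-\mathcal C_t,\,-\tfrac P\ell\dot\gamma(1),\,Y\big).$$

Up to an arbitrarily small error, $J(0)^2X_{ii}-J(1)^2Y_{ii}\le W_i$. Here $W_i$ is the second derivative of $\mathcal C$ at $r=0$ along the variation $\exp_\gamma(rJe_i)$.

Both gradients are nonzero and parallel to $e_1$. By (4) and (7), the left side of (6) is therefore at most $\sum b_iW_i+CJ(1)^2\lambda P^2$. Freezing $\xi,s,t$ gives a lower test for $v(\cdot,t)$ with gradient $-(P/\ell)\dot\gamma(1)$, which proves the last assertion.

Let $\ell_i'=\ell^{-1}\int\langle\dot\gamma,\nabla_\sigma(Je_i)\rangle$ be the first variation of $\ell$. Then

$$W_i=\Big(\Psi_{\ell\ell}-\frac P\ell\Big)\ell_i'^2+\frac P\ell\int\Big(\dot J^2+J^2|\dot e_i|^2-J^2\langle R(e_i,\dot\gamma)\dot\gamma,e_i\rangle\Big)+\int J^2\nabla^2\psi(e_i,e_i).$$

By Cauchy–Schwarz, $\ell_i'^2\le\int(\dot J^2+J^2|\dot e_i|^2)$. The weighted curvature terms sum to $b\operatorname{Ric}(\dot\gamma,\dot\gamma)$. Hence

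$$\sum b_iW_i\le N\Lambda\int(\dot J^2+4\lambda^2J^2)+(1+\lambda)^2KP\ell\int J^2+\int J^2\big(b\Delta\psi+(1-b)\nabla^2\psi(e_1,e_1)\big).$$

It remains to bound the last integral by $CJ(1)^2H$. The bound involving $|\nabla^2\psi|$ is immediate. For the other, put $w=\dot\gamma/|\dot\gamma|^2$, so that $|w|,|\dot w|\le2/\ell$. Then

$$\int J^2\nabla^2\psi(e_1,e_1)=\big[J^2\langle\nabla\psi,w\rangle\big]_0^1-\int\langle\nabla\psi,\nabla_\sigma(J^2w)\rangle.$$

Since $J$ is monotone, this has absolute value at most $8J(1)^2\max_\gamma|\nabla\psi|/\ell$. ∎

## 3. Proofs of Theorems 1 and 2

For $o\in M$ and large $R$ there is $\chi\in C_c^\infty(B(o,R))$ with

$$0\le\chi\le1,\qquad\chi=1\text{ on }B(o,R/4),\qquad|\nabla\chi|+|\Delta\chi|\le C/R.\tag{8}$$

Indeed, let $\{o_i\}$ be a maximal $1$-separated set. By [CC, Theorem 6.33] there are cutoffs $\chi_i$, equal to $1$ on $B(o_i,1)$ and supported in $B(o_i,2)$, with $|\nabla\chi_i|+|\Delta\chi_i|\le C$. Their supports have bounded overlap by volume comparison. So $\varrho=\sum d(o,o_i)\chi_i/\sum\chi_i$ satisfies $|\varrho-d(o,\cdot)|\le2$ and $|\nabla\varrho|+|\Delta\varrho|\le C$. Take $\chi$ to be a fixed function of $\varrho/R$.

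**Proposition 6.** *For $\varepsilon\in(0,1)$ there is $R=R(n,p,\kappa,T,j,\varepsilon)$ with the following property. Let $S'\le S$, and let $v\in C(\overline B(o,R)\times[0,S'])$ solve (4) in the interior. If $0<s<t<S'$ and $d(o,y)^2\le t-s$, then*

$$v(o,s)-v(y,t)\le\frac{d(o,y)^2}{4(t-s)}+(1+\varepsilon)\int_s^th+\varepsilon.$$

*Proof.* For $\delta>0$ and $z\ge0$, define

$$\Gamma_\delta(z)=\frac12\int_0^z\big(\sqrt{\delta^2+r^2}-\delta\big)\,dr.$$

We use the elementary bounds

$$\begin{gathered}\frac{z^2}4-\frac{\delta z}2\le\Gamma_\delta\le\min\Big\{\frac{z^2}4,\frac{z^3}{12\delta}\Big\},\qquad\frac{z-\delta}2\le\Gamma_\delta'\le\frac z2,\\0\le\Gamma_\delta''\le\frac12,\qquad|\partial_\delta\Gamma_\delta|\le\frac z2,\qquad\Gamma'_\delta(z)\ge\frac{z^2}{5\delta}\ \text{ for }z\le\delta.\end{gathered}\tag{9}$$

We will choose $\eta>0$ small and then $R$ large. Neither choice will depend on $v$, on $S'$, or on an auxiliary parameter $\vartheta>0$. For configurations in $\overline B(o,R)$ with $0<s<t<S'$, and for $\mu\ge\eta$, put

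$$z=\frac\ell{\sqrt\tau},\quad\omega=\eta\Big(\frac\tau S\Big)^{1/40},\quad\delta=\omega^3,\quad G(z)=\Gamma_\delta(z)+\eta z^4,\quad\psi=\mu\tau^2\chi^{-8},$$

where $\psi=\infty$ on $\{\chi=0\}$. Write $\bar\psi=\int\psi(\gamma)$, and define

$$\mathcal C=G(z)+\eta+\omega+(1+\varepsilon)\int_s^th+\frac{\vartheta\tau^2}{S'-t}+\bar\psi,\qquad Z_\mu=v(y,t)-v(x,s)+\mathcal C.$$

It suffices to prove $Z_\eta>0$. To see this, evaluate $Z_\eta$ on a minimizing geodesic from $o$ to $y$. There $z\le1$, and $\chi=1$ if $R>4\sqrt S$. Letting $\vartheta\to0$ gives the proposition, provided $\eta(3+S^2)\le\varepsilon$.

Suppose, then, that $Z_\eta\le0$ somewhere.

**Step 1: a touching configuration.** On $\{Z_\eta\le0\}$, the quantity $z$ is bounded because $v$ is bounded. Since $d(x,y)\le z\sqrt\tau$ and $\mathcal C\ge\eta$, uniform continuity of $v$ bounds $\tau$ away from zero. The terms containing $h$ and $\vartheta$ then keep $s$ away from $0$ and $t$ away from $S'$.

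Each $Z_\mu$ is lower semicontinuous under uniform convergence of paths with bounded energy, together with convergence of the times. So $\{Z_\eta\le0\}$ is compact for this convergence. Also $Z_\mu\ge Z_\eta+(\mu-\eta)\tau^2$, so $Z_\mu>0$ everywhere when $\mu$ is large.

From now on let $\mu$ be the supremum of the parameters for which $Z_\mu\le0$ somewhere. Then $Z_\mu\ge0$ everywhere. By compactness, $Z_\mu(\gamma,s,t)=0$ at some configuration, which we fix.

**Step 2: universal bounds.** Split the configuration at $\sigma_0\in(0,1)$ and at time $s+\sigma_0\tau$. Reparametrize both pieces linearly on $[0,1]$. Their parameters satisfy

$$z_1^2=\frac1\tau\int_0^{\sigma_0}|\dot\gamma|^2,\qquad z_1^2+z_2^2=z^2,\qquad\bar\psi_1+\bar\psi_2\le\max\{\sigma_0,1-\sigma_0\}\bar\psi.$$

Both pieces have $Z_\mu\ge0$, and the values of $v$ telescope. Hence $\mathcal C_1+\mathcal C_2\ge\mathcal C$. The two $\vartheta$-terms sum to at most the original one. Using (9), $\omega_i\le\omega\le\eta$ and $\delta\le\eta$, we get

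$$2\eta z_1^2z_2^2+\min\{\sigma_0,1-\sigma_0\}\bar\psi\le\eta(2+z/2).$$

Choosing $z_1=z_2$ gives $z^4\le4+z$, so $z\le2$. Choosing $\sigma_0=1/2$ then gives $\bar\psi\le6\eta\le1$.

**Step 3: the potential is almost constant.** Put $\chi_0=(\mu\tau^2)^{1/8}\ge\eta^{1/8}\tau^{1/4}$, so that $\psi=(\chi_0/\chi)^8$. Since $\bar\psi\le1$, we have $\chi\ge\chi_0$ somewhere on $\gamma$. The path has length at most $2\sqrt\tau$. By (8), for large $R$ we have $\chi\ge\chi_0/2$ on $B(y,3\sqrt\tau)$.

This ball therefore lies in $B(o,R)$, and it contains $\gamma$. On it,

$$\sqrt\tau\,|\nabla\psi|+\tau|\Delta\psi|\le C\Big(\frac{\sqrt\tau}{R\chi_0}+\frac\tau{R^2\chi_0^2}\Big)\le\frac{C\tau^{1/4}}{R\eta^{1/4}}\le\omega^{10}.\tag{10}$$

The last inequality holds for large $R$, because $\omega^{10}=\eta^{10}(\tau/S)^{1/4}$.

**Step 4: the case $z\le\omega^5$.** Let $r=\omega^5\sqrt\tau\ge\ell$. For $(y',t')\in\overline B(y,r)\times[t-r^2,t]$, consider a minimizing geodesic from $x$ to $y'$, with times $s,t'$. This configuration lies in $\overline B(y,3r)$. It has $\tau'\ge\tau/2$, $z'\le3\omega^5$ and $\delta'\ge\delta/2$.

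By (9), its $G$-term is at most $C\omega^{12}$. By (10), its potential term is at most $\bar\psi+6\omega^{15}$. Its $h$- and $\vartheta$-terms are no larger than the original ones. Minimality of $(\gamma,s,t)$ and concavity of $\omega$ give

$$v(y',t')\ge v(y,t)+A(t-t')-C\omega^{12},\qquad A=\frac\omega{40\tau}.$$

Since $Ar^2=\omega^{11}/40$, this contradicts Lemma 4 when $\eta$ is small.

**Step 5: the case $z>\omega^5$.** We apply Lemma 5. Here $P=G'(z)/\sqrt\tau$, and (9) gives $\omega^7/5\le G'\le C$. By (9) and (10), for small $\eta$,

$$\lambda\le5\omega^3,\qquad\tau H\le C\omega^5,\qquad\tau\Lambda\le\tfrac12+48\eta\le\tfrac{1+\varepsilon}2.$$

After multiplication by $\tau$, the last term of (6) is thus at most $C\omega^3J(1)^2$.

Define

$$D=G'\Big(G'-\frac z2\Big)+\frac{3\delta}{40}\partial_\delta\Gamma_\delta+\frac\omega{40}+2\bar\psi+\frac{2\vartheta\tau^2}{S'-t}.$$

By (9), $D\ge\omega/40-C\omega^3\ge\omega/50$. Differentiating $\mathcal C$ with $\gamma$ fixed gives

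$$\tau\mathcal C_t\ge D-G'^2+(1+\varepsilon)\tau h(t),\qquad-\tau\mathcal C_s=D-G'^2+(1+\varepsilon)\tau h(s).$$

Choose $C_1\ge1$ with $II'\le C_1jj'$ and $I^2\le C_1j^2$ on $[0,S]$, and let $c=1/(50NC_1)$. Below, $I,j,h$ are evaluated at $s+\sigma\tau$. Take

$$E=e^{2c\omega\sigma},\qquad J=I\sqrt E.$$

Write $[f]=f|_{\sigma=1}-f|_{\sigma=0}$. Since $J^2/\alpha=j^2E$, inequality (6) multiplied by $\tau$ yields

$$\begin{aligned}&D[j^2E]+(1+\varepsilon)\tau[j^2hE]+G'^2[(I^2-j^2)E]\\&\qquad\le(1+\varepsilon)\frac N2\int(\tau I'+c\omega I)^2E+K\tau zG'\int I^2E+C\omega^3I(t)^2.\end{aligned}$$

By (5) and the monotonicity of $E$,

$$\tau[j^2hE]\ge\frac N2\tau^2\int I'^2E,\qquad[(I^2-j^2)E]\ge2K\tau\int I^2E.$$

Also $zG'\le2G'^2+C\omega^3$ by (9). Cancelling these terms and using $D\ge\omega/50$, we obtain

$$\frac\omega{25}\int(\tau jj'+c\omega j^2)E\le N\int(2c\omega\tau II'+c^2\omega^2I^2)E+C\omega^3I(t)^2.$$

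By the choice of $c$, this gives

$$\frac c{50}\,\omega^2\int j^2\le C\omega^3I(t)^2.$$

Finally, $j(s+\sigma\tau)\ge\sigma t/C$ and $I(t)\le Ct$. So $1\le C\omega\le C\eta$, which is false for small $\eta$. ∎

*Proof of Theorem 2.* Replace $u$ by $u(\cdot,\cdot+t_0)$ on the original time interval $[0,T-2t_0]$, and let $t_0\downarrow0$ at the end. We may thus assume the continuity required in Proposition 6.

In the new time variable, put $z^2=d(x,y)^2/(t-s)$. Divide the geodesic and $[s,t]$ into $k=\lfloor z^2\rfloor+1$ equal pieces. Proposition 6 applies to each piece. Summing gives

$$v(x,s)-v(y,t)\le\frac{z^2}4+(1+\varepsilon)\int_s^th+k\varepsilon\le(1+4\varepsilon)\mathcal H+\varepsilon.$$

Replace $\varepsilon$ by $\varepsilon/4$. ∎

*Proof of Theorem 1.* Letting $\varepsilon\to0$ in Theorem 2 gives the first inequality. Now let $f\in C^1$ touch $v$ from below at $(y,t)$. Apply the first inequality with $s=t-\tau$ and $x=\exp_y(2\tau\nabla f)$. Dividing by $\tau$ and letting $\tau\to0$ gives $|\nabla f|^2-f_t\le h$. In the original time, this is the second inequality. ∎

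## 4. The equality case

Now $\kappa=0$ and $j=t$. We keep the normalized time, so that $u_t=Lu$ and $\mathcal G=t^{-N/2}e^{-|x|^2/4t}$. In this section constants may depend on $u$ and on the local geometry.

### 4.1. Regularity

We first transfer the Euclidean gradient estimate to manifolds by a standard compactness argument. Write $\mathcal Q_r=B_r\times(-r^2,0]$. We use two known results.

- **Jin–Silvestre [JS].** There are $\beta\in(0,1/2)$ and $C_0$ such that every Euclidean solution $w$ on $\mathcal Q_{3/4}$ with oscillation at most $1$ satisfies $|w-w(0,0)-\xi\cdot x|\le C_0r^{1+2\beta}$ on $\mathcal Q_r$ for $r\le1/2$, for some $|\xi|\le C_0$.
- **Wang [W, Corollary 1.2].** Suppose a parabolic operator is smooth and uniformly elliptic near the jets of a $C^{3,1/2}$ solution. Then every viscosity solution uniformly close enough to that solution on $\mathcal Q_1$ has a uniform $C^{2,1}$ bound on $\mathcal Q_{1/2}$. Nothing is required of the operator at gradients far from those of the reference solution.

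**Lemma 7.** *The gradient $\nabla u$ exists and is locally Hölder continuous in $(x,t)$. The solution is smooth on $\{\nabla u\ne0\}$. On each compact set, $|u_t|+|u_{tt}|\le C|\nabla u|^{-C}$ wherever $\nabla u\ne0$.*

*Proof.* Use normal coordinates at a point of a compact set, and rescale. We obtain a solution $w$ on $\mathcal Q_1$ with oscillation at most $1$, for a metric as $C^5$-close to the Euclidean one as we wish. By the Krylov–Safonov estimate and stability, $w$ is then as close as we wish on $\mathcal Q_{1/2}$ to a Euclidean solution as above. Let $\xi$ be its slope. Fix $\theta\le1/2$ with $8C_0\theta^\beta\le1$.

If $|\xi|\le\theta^\beta/8$, then $\operatorname{osc}_{\mathcal Q_\theta}w\le\theta^{1+\beta}$. In this case we repeat the argument with $\theta^{-1-\beta}w(\theta x,\theta^2t)$.

Otherwise, for a small fixed $\theta'$, the function $w(\theta'x,\theta'^2t)/\theta'$ is close to $\xi\cdot x$ plus a constant. The implicit function theorem for the Dirichlet problem gives a stationary solution for the rescaled metric that is $C^{3,1/2}$-close to $\xi\cdot x$. This is uniform for $\theta^\beta/8\le|\xi|\le C_0$. Wang's theorem then gives uniform bounds for $\nabla w$, $\nabla^2w$ and $w_t$ on $\mathcal Q_{\theta'/2}$, and we stop.

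Whether or not the iteration stops, $u$ is within $Cr^{1+\beta}$ of a fixed affine function of $x$ on all small backward cylinders at the point. The constant is locally uniform. Hence $\nabla u$ is Hölder continuous.

Near a point where $|\nabla u|=q>0$, rescale by $\varrho=cq^{1/\beta}$, subtract a constant, and divide by $q\varrho$. The resulting solution has gradient of length between $1/2$ and $2$, with bounded Hölder norm. Schauder estimates and differentiation of the equation bound all its derivatives. Scaling back proves the remaining claims. ∎

Put

$$U=v+\tfrac N2\log t,\qquad Q=|\nabla v|,\qquad F=U_t-Q^2.$$

By Theorem 1, $U$ is nondecreasing in $t$, and $F\ge0$ on $\{Q>0\}$.

On $\{Q>0\}$, let $\nu=\nabla v/Q$, $\mathsf a=bg+(1-b)\nu\otimes\nu$, and $|X|_{\mathsf a}^2=\operatorname{tr}(X\mathsf aX)$. The linearization of (4) is

$$\mathcal Df=f_t-\operatorname{tr}(\mathsf a\nabla^2f)-2\big\langle\nabla v+(1-b)Q^{-1}(\nabla Q)^\perp,\nabla f\big\rangle,$$

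where $\perp$ denotes projection onto $\nu^\perp$. Differentiating (4), as in [BGM, §3], gives

$$\mathcal Dv_t=0,\qquad\mathcal D(Q^2)=-2\mathcal B,\qquad\mathcal B:=|\nabla^2v|_{\mathsf a}^2+b\operatorname{Ric}(\nabla v,\nabla v).$$

Since $\operatorname{tr}\mathsf a=N$ and $Lv=F-N/(2t)$, it follows that

$$\mathcal D(t^2F)=2t^2\Big(\Big|\nabla^2v+\frac g{2t}\Big|_{\mathsf a}^2+b\operatorname{Ric}(\nabla v,\nabla v)\Big).\tag{11}$$

### 4.2. Equality at a noncritical point

**Lemma 8.** *If $F=0$ at a point $(x_1,t_1)$ with $Q>0$, then the conclusion of Theorem 3 holds.*

*Proof.* Let $\Omega$ be the component of $\{Q(\cdot,t_1)>0\}$ containing $x_1$. By (11) and the strong maximum principle, $F$ vanishes on a backward cylinder at every point of $\Omega\times\{t_1\}$. So $f=-2t_1v(\cdot,t_1)\in C^1(M)$ satisfies $\nabla^2f=g$ on $\Omega$.

Put $r=|\nabla f|$. On $\Omega$ we have

$$f=r^2/2+\text{const},\qquad|\nabla r|=1,\qquad\nabla^2r=(g-dr^2)/r.$$

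The integral curves of $\nabla r$ are geodesics. By completeness and continuity of $\nabla f$, they remain in $\Omega$ for all $r\in(0,\infty)$. Thus $\Omega=(0,\infty)\times\Sigma$ with metric $dr^2+r^2g_\Sigma$, and $\Sigma$ is connected.

As $r\to0$, all these rays converge to a single point $o$, and $d(o,\cdot)\le r$ on $\Omega$. Since $r=0$ on $\partial\Omega$, we get $\partial\Omega=\{o\}$. As $n\ge2$, it follows that $\Omega=M\setminus\{o\}$ and $r=d(o,\cdot)$. Smoothness of $g$ at $o$ forces $\Sigma$ to be the unit round sphere. Hence $M=\mathbb R^n$. Taking $o=0$, we have $u(\cdot,t_1)=c\,\mathcal G(\cdot,t_1)$.

*Later times.* Let $t_1<t_2$ be in the time interval of the solution. Inequality (3) gives $u\le Ce^{C|x|^2}$ on $\mathbb R^n\times[t_1,t_2]$. Choose $0<d<1/(8C)$ and put

$$W=(t_1+2d-t)^{-N/2}\exp\frac{|x|^2}{4(t_1+2d-t)}.$$

The functions $c\,\mathcal G\pm\varepsilon W$ are smooth radial solutions of $w_t=w_{rr}+(N-1)w_r/r$. They are therefore viscosity solutions of $w_t=Lw$. Indeed, at a critical point other than the origin the equation holds with $\nu$ radial, and at the origin the Hessian is scalar.

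The Euclidean comparison principle [GGIS] on large balls gives $|u-c\,\mathcal G|\le\varepsilon W$ for $t_1\le t\le\min\{t_1+d,t_2\}$. Let $\varepsilon\to0$ and iterate. We conclude that $u=c\,\mathcal G$ for all $t\ge t_1$.

*Earlier times.* Let $t_*$ be the infimum of the times after which $u=c\,\mathcal G$, and suppose $t_*>0$. By Lemma 7, $F(x,t_*)=0<Q(x,t_*)$ for $x\ne0$. The strong maximum principle gives a noncritical zero of $F$ at an earlier time. From that time on, $u$ is a multiple of a spatial translate of $\mathcal G$, necessarily $c\,\mathcal G$ itself. This contradicts the definition of $t_*$. ∎

### 4.3. Equality at a critical point

The drift of $\mathcal D$ is singular on $\{Q=0\}$, so the strong maximum principle does not apply there. We replace it by an iteration over dyadic values of $Q$. This step was prompted by the time-derivative bound of [LeY], although it uses no result from that paper.

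**Lemma 9.** *If $F>0$ throughout $\{Q>0\}$, then at every point $(x_0,t_0)$,*

$$\limsup_{\tau\downarrow0}\frac{U(x_0,t_0)-U(x_0,t_0-\tau)}\tau>0.$$

*Proof.* Let $\mathcal N_r$ be the closed ball of radius $r$ about $(x_0,t_0)$ in the product metric. Fix $r_0<t_0/4$ so small that $\mathcal N_{2r_0}$ lies in the domain and $B(x_0,3r_0)$ is a convex normal ball.

**Step 1: $U_t\ge c_1Q$ on $\mathcal N_{r_0}\cap\{Q>0\}$ for some $c_1>0$.** Put

$$\chi=2r_0^2-d(x_0,x)^2-(t-t_0)^2,\qquad\Phi=\chi Q+BQ^2.$$

We have $Q\,\mathcal DQ=-\mathcal B+\mathsf a(\nabla Q,\nabla Q)\in[-\mathcal B,0]$. Where $\Phi>0$ we have $\chi>-BQ$, and so $\chi\,\mathcal DQ\le B\mathcal B$. At such points of $\mathcal N_{2r_0}$,

$$\mathcal D\Phi=\chi\,\mathcal DQ+Q\,\mathcal D\chi-2\mathsf a(\nabla\chi,\nabla Q)-2B\mathcal B\le C(1+|\nabla^2v|)-B|\nabla^2v|_{\mathsf a}^2,$$

with $C$ independent of $B$. For $0<m\le1/B$, combining this with (11) gives

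$$\mathcal D(t^2F-m\Phi)\ge m\big(cB(1+|\nabla^2v|^2)-C(1+|\nabla^2v|)\big)>0,$$

once $B$ is fixed sufficiently large.

Choose $m$ so small that $t^2F>m\Phi$ on the compact set $\mathcal N_{2r_0}\cap\{Q\ge r_0^2/B\}$. On the rest of $\partial\mathcal N_{2r_0}$ we have $\Phi\le0$. Also $\Phi\to0$ as $Q\to0$. A negative infimum of $t^2F-m\Phi$ would therefore be attained at an interior noncritical point with $\Phi>0$. This contradicts the last display. Hence $t^2F\ge m\Phi$, which proves Step 1.

**Step 2: passing to difference quotients.** By Lemma 7, we can fix $a\ge2$ such that, for all small $q$, the following hold in $\mathcal N_{2r_0}$:

$$\operatorname{osc}Q\le q/4\ \text{ on sets of diameter}\le q^{a-1},\qquad q^a|U_{tt}|\le q^2\ \text{ where }Q\ge q/4.\tag{12}$$

Put $\rho=q^{1/8}$ and $\tau_0=q^a$.

*Claim.* There is $m_*>0$ such that the following holds for all small $q$. Suppose $q\rho\le m\le m_*$, $r+2\rho\le r_0$, and $U_t\ge m$ on $\mathcal N_{r+2\rho}\cap\{Q\ge q\}$. Then

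$$U(y_1,t_1)-U(y_1,t_1-\tau_0)\ge(1-\rho)m\tau_0\quad\text{for all }(y_1,t_1)\in\mathcal N_r.\tag{13}$$

Suppose (13) fails at $(y_1,t_1)$. Then $Q(y_1,t_1)<2q$ by (12). Put $k=16a+24$ and $r_1=m\tau_0/\rho^2$, and define

$$\Pi=\rho^{-2}\Big(\int d(y_1,\gamma)^2+(t-t_1)^2\Big)+4\Big(\frac\tau{\tau_0}-1\Big)^2,$$

$$\mathcal C=\frac N2\log\frac ts+\sqrt\rho\,r_1^2\Big(\frac\ell{r_1}\Big)^k-m\tau+2m\tau_0\Pi.$$

Minimize $Z=v(y,t)-v(x,s)+\mathcal C$ over the configurations satisfying

$$\Pi\le1,\qquad\ell\le r_1/\rho,\qquad Q(y,t)\le3q.$$

The minimum exists by compactness and lower semicontinuity. The constant path at $y_1$, with times $t_1-\tau_0$ and $t_1$, shows that it is less than $-\rho m\tau_0$.

For an admissible configuration, $\tau\le3\tau_0/2$. The set $\gamma\times[s,t]$ lies within $2\rho$ of $(y_1,t_1)$ and has diameter at most $q^{a-1}$. Thus $|U(y,s)-U(x,s)|\le4q\ell\le\rho m\tau_0$. At the minimum, therefore,

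$$U(y,t)-U(y,s)+\sqrt\rho\,r_1^2(\ell/r_1)^k+2m\tau_0\Pi<m\tau.$$

The time increment and the other two terms on the left are all nonnegative. We deduce:

- $\Pi<3/4$;
- $\ell<r_1/\rho$, since $\sqrt\rho\,r_1^2\rho^{-k}\ge1$;
- $Q(y,t)<2q$, since otherwise (12) and the hypothesis give $U(y,t)-U(y,s)\ge m\tau$.

So the minimum is interior.

The potential is $\psi=2r_1d(y_1,\cdot)^2$. For admissible configurations, if $m_*$ is small,

$$|\nabla\psi|\le C\rho r_1,\quad|\nabla^2\psi|\le Cr_1,\quad\mathcal C_t\ge\frac N{2t}-Cm\ge A:=\frac N{8t_0},\quad\mathcal C_t+\mathcal C_s\ge-C(\tau_0+r_1).$$

*Suppose $\ell\le r_1$.* For $(y',t')\in\overline B(y,r_1)\times[t-r_1^2,t]$, the geodesic from $x$ to $y'$ with times $s,t'$ is admissible. Minimality gives

$$v(y',t')\ge v(y,t)+A(t-t')-C\sqrt\rho\,r_1^2.$$

For small $q$ this contradicts Lemma 4.

*Suppose $\ell>r_1$.* In Lemma 5 we have

$$P\ge\sqrt\rho\,r_1,\qquad\Lambda=(k-1)P/\ell\ge\sqrt\rho,\qquad\lambda\le C\sqrt\rho,\qquad\Lambda\lambda\le C\rho.$$

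The lemma also gives $P\le4q$, so $\Lambda\le Cq/r_1$. Take $J=1+\beta\sigma$, where now $\beta=\sqrt\rho/\Lambda\le1$. Then

$$r_1\le Cq\rho^{-1/2}\beta,\qquad\tau_0\le r_1\rho/q\le C\sqrt\rho\,\beta,\qquad\Lambda\lambda^2\le C\rho^{3/2}\beta,\qquad\lambda P^2+H\le Cr_1.$$

The left side of (6) is at least $2A\beta+\mathcal C_t+\mathcal C_s$. Thus

$$2A\beta\le N\Lambda\beta^2+C(\Lambda\lambda^2+r_1+\tau_0)\le C\sqrt\rho\,\beta.$$

This is false for small $q$, and the claim follows.

**Step 3: iteration.** Since $q^2\le\rho m$, (12) and (13) imply

$$U_t\ge(1-2\rho)m\quad\text{on }\mathcal N_r\cap\{Q\ge q/2\}.$$

Start from Step 1 with a small $q_0$ and $m_0=c_1q_0$. Iterate with

$$q_i=2^{-i}q_0,\qquad\rho_i=q_i^{1/8},\qquad m_{i+1}=(1-2\rho_i)m_i,$$

decreasing the radius by $2\rho_i$ at step $i$. For small $q_0$, the radii stay above $r_0/2$, and $m_*\ge m_i\ge m_0/2\ge q_i\rho_i$. So the claim applies at every step. By (13),

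$$U(x_0,t_0)-U(x_0,t_0-q_i^a)\ge\tfrac14m_0q_i^a\quad\text{for all }i.\qquad∎$$

*Proof of Theorem 3.* By Lemma 8, it suffices to find a zero of $F$ in $\{Q>0\}$. Suppose there is none.

Equality in (2) could then occur only at a point with $Q=0$ and $U_t=0$. Lemma 9 excludes this.

Equality in (3) with $x=y$ would make the nondecreasing function $U(x,\cdot)$ constant on $[s,t]$. Lemma 9 excludes this too.

Finally, suppose equality holds in (3) with $x\ne y$, and let $w$ be a midpoint of $x$ and $y$. By (3), the function

$$(y',t')\mapsto U(x,s)-\frac{(d(x,w)+d(w,y'))^2}{4(t'-s)}$$

touches $U$ from below at $(y,t)$, and it is smooth there. Hence $Q(y,t)=d(x,y)/(2(t-s))>0$ and $U_t(y,t)=Q(y,t)^2$. This is a noncritical zero of $F$, a contradiction. ∎

## References

[AHS] B. Andrews, D. Hauer, J. Slegers, *A multi-point maximum principle to prove the global Harnack inequality for the doubly nonlinear heat equation*, arXiv:2610.21732, and their earlier paper (Calc. Var., 2026) cited there.

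[BG] A. Banerjee, N. Garofalo, *Gradient bounds and monotonicity of the energy for some nonlinear singular diffusion equations*, Indiana Univ. Math. J. 62 (2013).

[BGM] A. Banerjee, N. Garofalo, H. Mahmoudian, *A nonlinear Li–Yau inequality and its consequences*, arXiv:2608.28881.

[CC] J. Cheeger, T. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996).

[CIL] M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).

[GGIS] Y. Giga, S. Goto, H. Ishii, M.-H. Sato, *Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains*, Indiana Univ. Math. J. 40 (1991).

[JL] T. Jeffres, X. Li, *Li–Yau and Harnack estimates for nonlinear parabolic equations*, arXiv:2610.09009.

[JS] T. Jin, L. Silvestre, *Hölder gradient estimates for parabolic homogeneous p-Laplacian equations*, J. Math. Pures Appl. 108 (2017).

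[KL] S. Kim, K.-A. Lee, *Parabolic Harnack inequality of viscosity solutions on Riemannian manifolds*, arXiv:1304.7351.

[LeY] S.-C. Lee, H. Yun, *Time derivative estimates for normalized parabolic p-Laplace equations*, arXiv:2609.15501.

[LX] J. Li, X. Xu, *Differential Harnack inequalities on Riemannian manifolds I: linear heat equation*, Adv. Math. 226 (2011).

[LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).

[Q] B. Qian, *Remarks on differential Harnack inequalities*, J. Math. Anal. Appl. 409 (2014).

[SY] Y. Shen, R. Ye, *On stable minimal surfaces in manifolds of positive bi-Ricci curvatures*, Duke Math. J. 85 (1996).

[W] Y. Wang, *Small perturbation solutions for parabolic equations*, Indiana Univ. Math. J. 62 (2013); arXiv:1111.5888.
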